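\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\nleT}{\nleq_{\mathrm T}}
\newcommand{\sa}{\mathbin{\raisebox{2pt}{$\bigtriangledown$}}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\urho}{\underline{\rho}}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcD}{\mathcal D}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcR}{\mathcal R}
\newcommand{\mcU}{\mathcal U}
\newcommand{\Gc}{G^{\textup{c}}_{\mathcal D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
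\numberwithin{equation}{section}

\title[Universality of the Hausdorff metric on the degrees]
{Universality of the Hausdorff metric on the Turing degrees, paths of
length three, and perfect trees of random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The density metric induces a Hausdorff distance $H$ on the set $\mcD$
of Turing degrees, whose values are $0$, $1/2$, and $1$. Hirschfeldt,
Jockusch, and Schupp proved that a countable metric space with these
distances embeds isometrically in $(\mcD,H)$ if its pairs at distance
$1$ form a comparability graph. We remove the hypothesis on the graph
and go beyond countability: every space with these distances and at
most $\aleph_1$ points embeds, and every countable one embeds in the
low degrees. Whether every such space of size continuum embeds is
independent of ZFC. These results come from a construction that
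realizes any $\Pi^0_2$ relation between distinct reals as the pattern
of zeros of the relativized $\Gamma$ function.

We also show that the graph of pairs of degrees at distance $1/2$ has
diameter exactly $3$.

Our construction uses a perfect tree such that all finite joins of
distinct paths are random. We show that every PA degree computes such
a tree, and that some degree that is not PA does too. Thus Mycielski's
Theorem for measure is provable in WKL$_0$ and does not imply WKL.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

For $A,B \subseteq \omega$, let $\delta(A,B)$ be the upper density of
the set of numbers at which $A$ and $B$ differ. Hirschfeldt, Jockusch,
and Schupp \cite{HJS} used this pseudo-metric to compare Turing
degrees, taking $H(\mathbf a,\mathbf b)$ to be the Hausdorff distance
between the class of $\mathbf a$-computable sets and the class of
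$\mathbf b$-computable sets. Building on work of Monin \cite{M}, they
showed that $H$ is a metric on the set $\mcD$ of degrees and that its
range is $\{0,1/2,1\}$.

Call a metric space $\mcM$ \emph{three-valued} if all of its distances
lie in $\{0,1/2,1\}$. Such a space is determined by the graph
$G_{\mcM}$ of pairs at distance $1$, and the triangle inequality puts
no restriction on this graph. By \cite[Theorem 6.1]{HJS}, a countable
three-valued space $\mcM$ embeds isometrically in $(\mcD,H)$ if
$G_{\mcM}$ is the comparability graph of a partial order. Question 9.3
of that paper asks which finite or countable spaces embed. It was left
open even for the space whose graph is the $5$-cycle.

Our main result, Theorem \ref{univthm}, is that all of them do. In
fact every three-valued space of size at most $\aleph_1$ embeds, and
the countable ones embed in the low degrees. Under Martin's Axiom the
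same is true of all three-valued spaces of size continuum, but
$\aleph_1$ cannot be replaced by $\aleph_2$ in ZFC (Theorem
\ref{indthm}). The embeddings in \cite{HJS} put two degrees at
distance $1$ by placing one below the other, which is why a partial
order appears there. Our degrees are pairwise incomparable. Moreover,
$H$ is the maximum of two one-sided distances, and we control these
separately. The construction is in Section \ref{mainsec} and its
applications are in Section \ref{isosec}.

Our second topic is the graph $\Gc$ in which two degrees are adjacent
when their distance is $1/2$. Its diameter was shown in \cite{HJS} to
be $3$ or $4$, and Question 9.7 there asks which. In Section
\ref{diamsec} we prove that it is $3$.

Our third topic is Mycielski's Theorem for measure \cite{My}. Say that
a perfect tree is a \emph{Mycielski tree relative to $Z$} if the join
of any finite nonempty sequence of distinct paths through it is
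$1$-random relative to $Z$. By \cite[Theorem 7.5]{HJS}, there is such
a tree computable in $Z'$. In Section \ref{treesec} we replace $Z'$ by
any set of PA degree relative to $Z$. We do this first because it
supplies the low tree on which our embeddings are built. In Section
\ref{rmsec} we show that the corresponding principle of second-order
arithmetic is provable in WKL$_0$ and does not imply WKL. This answers
all parts of \cite[Question 9.8]{HJS}.

The later work on $H$ that we know of concerns the degrees called
attractive in \cite{HJS}, those at distance $1/2$ from almost every
degree. Royer \cite{R} gave a sufficient condition for attractiveness
in terms of Kolmogorov complexity. Hirschfeldt and Royer \cite{HR}, in
a paper we know only through the account in \cite{Z}, showed that a
degree that is not diagonally noncomputable is attractive exactly when
it is almost everywhere dominating. Zhao \cite{Z} extended the results
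of \cite{HJS} on computing weak generics relative to c.e.\ sets. For
trees whose paths are only required to be random one at a time, the
analogs of our results on Mycielski trees are known, by work of Chong,
Li, Wang, and Yang \cite{CLWY}, Patey (see \cite{CLWY}), Greenberg,
Miller, and Nies \cite{GMN}, and Barmpalias and Wang \cite{BW}. See
\cite{BZ,W} for more on such trees. We are not aware of earlier
answers to the three questions above.

We use standard material on computability and randomness from
\cite{DH}, including van Lambalgen's Theorem, and in Section
\ref{rmsec} the basics of reverse mathematics from \cite{Sim}. Let us
fix the remaining notation. We write $\mu$ for the fair-coin measure
on $2^\omega$ and on its finite powers, and $[\sigma]$ for the class
of sets extending the string $\sigma$. We write $A \sa B$ for $\{n :
A(n)=B(n)\}$, and $\urho(A)$ for $\liminf_n |A \cap [0,n)|/n$.

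\begin{definition}[see \cite{ACDJL,HJS}]
For sets $A$, $B$, and $C$, let
\[
\gamma_B(C) = \sup\{\urho(C \sa D) : D \leT B\}
\quad\text{and}\quad
\Gamma_B(A) = \inf\{\gamma_B(C) : C \leT A\}.
\]
We apply $\Gamma$ and $H$ to sets and to their degrees
interchangeably.
\end{definition}

Apart from the lower bound on the diameter of $\Gc$, we need only the
following facts about these notions.

\begin{theorem}[Hirschfeldt, Jockusch, and Schupp
{\cite[Sections 4 and 5]{HJS}}]
\label{facts}
Let $A$ and $B$ be sets.
\begin{enumerate}
\item $\Gamma_B(A) \in \{0,1/2,1\}$, and $\Gamma_B(A)=1$ if and only
if $A \leT B$.
\item $H(A,B) = 1-\min\{\Gamma_A(B),\Gamma_B(A)\}$.
\item If $A \oplus B$ is $1$-random, then $H(A,B)=1/2$.
\item If $B$ is $1$-random relative to $A$, and each $(A \oplus
B)$-computable function is dominated by an $A$-computable one, then
$H(A,B)=1/2$.
\end{enumerate}
\end{theorem}

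Part (1) rests on \cite{M}. Part (4) is shown in the proof of
\cite[Corollary 5.7]{HJS}, using \cite[Corollary 1.13]{ACDJL}.

\section{Mycielski trees and PA degrees}
\label{treesec}

A \emph{perfect tree} is a function $S : 2^{<\omega} \to 2^{<\omega}$
such that $S(\sigma 0)$ and $S(\sigma 1)$ are always incompatible
extensions of $S(\sigma)$. Its \emph{paths} are the sets $\bigcup_n
S(x \uhr n)$ for $x \in 2^\omega$, and a string is \emph{on $S$} if it
is an initial segment of a path.

The construction of a Mycielski tree in \cite{HJS} finds places to
split by appealing to the Lebesgue Density Theorem, which gives no
computable bound on where they are. We fix the splitting levels in
advance and show that a random finite tree of that shape works with
positive probability. The tool is the following standard consequence
of the Cauchy--Schwarz inequality, a form of the counting argument in
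Erd\H{o}s \cite{E}.

\begin{lemma}
\label{boxlem}
Let $\Omega_0,\ldots,\Omega_N$ be finite probability spaces, and let
$F \subseteq \prod_{i \leq N} \Omega_i$ have probability $p$. Choose
$a_0 \in \Omega_0$ and $a_i^0,a_i^1 \in \Omega_i$ for $1 \leq i \leq
N$, all independently. With probability at least $p^{2^N}$, we have
$(a_0,a_1^{f(1)},\ldots,a_N^{f(N)}) \in F$ for every $f :
\{1,\ldots,N\} \to \{0,1\}$.
\end{lemma}

\begin{proof}
Let $F_i$ be the analogous event when only coordinates $1,\ldots,i$
are doubled, so $F_0=F$. Let $h$ be the conditional probability of
$F_{i-1}$ given all choices other than the one in $\Omega_i$. Then
$\Pr(F_i) = \mathbb E(h^2) \geq (\mathbb E h)^2 = \Pr(F_{i-1})^2$.
\end{proof}

\begin{theorem}
\label{pathm}
There is a computable sequence $d_0,d_1,\ldots$ with the following
property. For $k \geq 1$ and $j \in \omega$, let $\mcU^k_j \subseteq
(2^\omega)^k$ be uniformly $\Sigma^{0,Z}_1$ classes with
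$\mu(\mcU^k_j) \leq 2^{-j}$. Then every set of PA degree relative to
$Z$ computes a perfect tree $S$ such that
\[
(X_0,\ldots,X_{k-1}) \notin \mcU^k_{d_n}
\]
whenever the $X_i$ are paths through $S$ and the strings $X_i \uhr n$
are pairwise distinct.
\end{theorem}

\begin{proof}
We define the $d_n$ together with lengths $l_n$ and positive rationals
$p_n$. Let $l_0=0$, $d_0=1$, and $p_0=1/2$. Given the values at $n$,
let $N=2^{n+1}$ and $q_n=p_n^{2^{2^n}}$. Let $p_{n+1}=q_n/2$, and let
$l_{n+1}>l_n$ and $d_{n+1}$ be least such that
\begin{equation}
\label{parameq}
N^2\, 2^{l_n-l_{n+1}} \leq q_n/4
\quad\text{and}\quad
(N+1)^N\, 2^{Nl_n-d_{n+1}} \leq q_n/4.
\end{equation}

Say that a tuple $(\tau_0,\ldots,\tau_{k-1})$ of strings of length $L$
is \emph{$j$-covered} if $\prod_{i<k}[\tau_i]$ is contained in the
part of $\mcU^k_j$ enumerated in $L$ steps. This property is
$Z$-computable and is preserved under extending the strings. For each
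$L$ and $k$ it holds of at most a fraction $2^{-j}$ of the tuples.

Fix $h$. For $n \leq h$, an \emph{$n$-array} is a family
$(\tau_\sigma)_{\sigma \in 2^n}$ of strings of length $l_h$ such that,
for each $i \leq n$, the string $\tau_\sigma \uhr l_i$ depends only on
$\sigma \uhr i$. It is \emph{good} if the following holds for each $i
\leq n$.
\begin{itemize}
\item[$(*)_i$] If $k \geq 1$ and $\sigma_0,\ldots,\sigma_{k-1} \in
2^n$ have distinct restrictions to $i$, then
$\tau_{\sigma_0},\ldots,\tau_{\sigma_{k-1}}$ have distinct
restrictions to $l_i$, and the tuple they form is not $d_i$-covered.
\end{itemize}
We claim that a uniformly random $n$-array is good with probability at
least $p_n$. For $n=0$ this holds because $\mu(\mcU^1_1) \leq 1/2$.

Assume the claim for some $n<h$. A random $n$-array consists of a
\emph{head} $(\tau_\sigma \uhr l_n)_{\sigma \in 2^n}$ and, for each
$\sigma \in 2^n$, an independent uniform \emph{tail} of length
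$l_h-l_n$. A random $(n+1)$-array consists of a head with the same
distribution and two independent tails for each $\sigma \in 2^n$. By
Lemma \ref{boxlem}, with probability at least $q_n$, every way of
selecting one of the two tails for each $\sigma$ yields a good
$n$-array. In that case the $(n+1)$-array satisfies $(*)_i$ for all $i
\leq n$, since each tuple mentioned in these conditions lies within a
single selection.

Now consider $(*)_{n+1}$, and let $N=2^{n+1}$. The probability that
two of the $N$ tails agree on their first $l_{n+1}-l_n$ bits is at
most $N^2 2^{l_n-l_{n+1}}$. There are at most $(N+1)^N$ tuples of
distinct indices. Given the head, each of them yields a
$d_{n+1}$-covered tuple with probability at most $2^{Nl_n-d_{n+1}}$.
By \eqref{parameq}, $(*)_{n+1}$ fails with probability at most
$q_n/2$, and the claim follows.

In particular there is a good $h$-array. It defines a finite tree $S$
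with domain $2^{\leq h}$ by $S(\sigma \uhr i)=\tau_\sigma \uhr l_i$.
Call the finite trees obtained in this way good. Since being covered
is preserved under extension, the restriction of a good tree to a
smaller height is good. So the good trees, ordered by extension, form
an infinite, $Z$-computable, computably bounded tree. Any set of PA
degree relative to $Z$ computes a path through it, and the union of
this path is a perfect tree $S$.

Let $X_0,\ldots,X_{k-1}$ and $n$ be as in the statement. Since $l_n
\geq n$, the $X_i$ extend distinct strings $S(\sigma)$ with
$|\sigma|=n$. If their tuple were in $\mcU^k_{d_n}$, then for large
$h$ their restrictions to $l_h$ would form a $d_n$-covered tuple,
contrary to $(*)_n$.
\end{proof}

\begin{corollary}
\label{pacor}
Every set of PA degree relative to $Z$ computes a Mycielski tree
relative to $Z$. In particular, there are Mycielski trees of low
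degree and of hyperimmune-free degree.
\end{corollary}

\begin{proof}
Let $\mcU^k_j$ consist of the $k$-tuples whose join is in level $j$ of
a universal Martin-L\"of test relative to $Z$. The second statement
follows by the basis theorems of Jockusch and Soare \cite{JS}.
\end{proof}

\section{Prescribing the values of $\Gamma$}
\label{mainsec}

This section is devoted to the following theorem.

\begin{theorem}
\label{mainthm}
Let $Z$ be a set and let $E \subseteq 2^\omega \times 2^\omega$ be
$\Pi^{0,Z}_2$. There are sets $A_x$ for $x \in 2^\omega$ such that $Z
\leT A_x$ and $A_x' \leT x \oplus Z'$, and for all $x \neq y$,
\[
\Gamma_{A_y}(A_x) =
\begin{cases}
0 & \text{if } (x,y) \in E,\\
1/2 & \text{if } (x,y) \notin E.
\end{cases}
\]
\end{theorem}

Here is the idea. We will have $A_x = Z \oplus G_x \oplus R_x$, where
$R_x$ is a path through a tree of mutually random sets and $G_x$ is
built by finite extensions. When $(x,y) \in E$, we make $G_x$ disagree
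with each $A_y$-computable set on some very long intervals. When
$(x,y) \notin E$, we want $R_y$ to agree with each $A_x$-computable
set half of the time.

The difficulty is that information travels along $E$. If $(x,z)$ and
$(z,y)$ are in $E$, then $G_x$ contains data computed from $G_z$,
which contains data computed from $R_y$. So we do not try to make
$R_y$ random relative to $A_x$. Instead, between any two coding steps
we decide very long initial segments of the $A_x$-computable sets.
Each such segment can then be computed from $R_x$, one other path
$R_z$ involved in the latest coding step, and a short description of
everything that happened earlier. That is too little information to
predict $R_y$.

We start with the tree. Say that two strings of length $m$ are
\emph{correlated} if the number of places where they agree differs
from $m/2$ by more than $m^{5/6}$. Let $K^X$ be prefix-free complexity
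relative to $X$, defined from a fixed universal oracle machine.

\begin{lemma}
\label{treelem}
There are a perfect tree $S$ with $(Z \oplus S)' \leT Z'$ and a
computable function $b$ with the following property. Let $X,Y,W$ be
paths through $S$ with pairwise distinct restrictions to $n$, and let
$m \geq b(n)$. Then no $\sigma \in 2^m$ with $K^{Z \oplus X \oplus
Y}(\sigma) \leq \sqrt m$ is correlated with $W \uhr m$.
\end{lemma}

\begin{proof}
Let $\mathcal V_m$ be the class of all triples $(X,Y,W)$ for which
some such $\sigma$ is correlated with $W \uhr m$. These classes are
uniformly $\Sigma^{0,Z}_1$. For fixed $X$ and $Y$ there are fewer than
$2^{\sqrt m+1}$ candidates for $\sigma$, so Hoeffding's inequality
gives
\[
\mu(\mathcal V_m) \leq 2^{\sqrt m+2} \exp(-2m^{2/3}).
\]
Hence there is a computable $c$ such that $\mcU^3_j = \bigcup_{m \geq
c(j)} \mathcal V_m$ has measure at most $2^{-j}$. Let $\mcU^k_j$ be
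empty for $k \neq 3$. Apply Theorem \ref{pathm} and the low basis
theorem relative to $Z$, and let $b(n)=c(d_n)$.
\end{proof}

Fix such $S$ and $b$. In this section, $\Phi_0,\Phi_1,\ldots$ are the
Turing functionals with values in $\{0,1\}$. A \emph{condition} is a
pair of strings $(g,r)$ with $r$ on $S$, and conditions are extended
coordinatewise. We write $\Phi_e(g,r;k)$ for $\Phi_e^{Z \oplus g
\oplus r}(k)$, which diverges if it queries $g$ or $r$ beyond its
length.

We need to make computations converge in a way that can later be
replayed from the path alone. For a set $X$, the \emph{$X$-search for
$(g,e,k)$} looks for the least $n$ such that $\Phi_e(g',X \uhr n;k)$
halts within $n$ steps for some $g' \succcurlyeq g$ of length at most
$n$. It returns $n$ and the least such $g'$. If it returns $(n,g')$,
then so does the $Y$-search for every $Y \succ X \uhr n$.

\begin{definition}
The \emph{$s$-run} from a condition proceeds in rounds $k=0,1,\dots$.
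Initially all $e<s$ are \emph{active}. In round $k$ we treat the
active indices $e$ in increasing order, as follows. Let $(g,r)$ be the
current condition.

If $\Phi_e(\hat g,\hat r;k)$ diverges for all conditions $(\hat g,\hat
r)$ extending $(g,r)$, we \emph{drop} $e$. It is then inactive for the
rest of the run, and the condition is unchanged. Otherwise, find an
extension $(\hat g,\hat r)$ giving convergence, and let $X$ be the
leftmost path through $S$ extending $\hat r$. The $X$-search for
$(g,e,k)$ returns some $(n,g')$, and the current condition becomes
$(g',X \uhr \max\{n,|r|\})$.

We write $(g^n,r^n)$ for the condition reached after rounds
$0,\ldots,n-1$. The \emph{record below $n$} is the set of pairs
$(e,k)$ such that $k<n$ and $e$ is dropped in round $k$.
\end{definition}

A record has at most $s$ elements. Runs are uniformly computable in
$(Z \oplus S)'$, and hence in $Z'$.

\begin{lemma}
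\label{runlem}
Consider an $s$-run, and let $e<s$.
\begin{enumerate}
\item If $e$ is not dropped before round $n$, then
$\Phi_e(g^n,r^n;k)$ converges for all $k<n$.
\item If $e$ is dropped in round $k<n$, then $\Phi_e^{Z \oplus G
\oplus X}(k)$ diverges for all $G \succ g^n$ and all paths $X \succ
r^n$ through $S$.
\item There is a single procedure that computes $g^n$ from $g^0$, $s$,
$n$, and the record below $n$, using as oracle $Z \oplus X$ for any $X
\succ r^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate. For (3), the record tells us which
searches are made in the first $n$ rounds. Each of them reads only an
initial segment of $r^n$, so we can repeat them in order using $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Since $E$ is $\Pi^{0,Z}_2$, there are uniformly $Z$-computable sets
$E_s \subseteq 2^s \times 2^s$ such that $(x,y) \in E$ if and only if
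$(x \uhr s,y \uhr s) \in E_s$ for infinitely many $s$.

Divide the stages $t=0,1,\ldots$ into consecutive finite
\emph{blocks}, numbered $s=2,3,\dots$. Block $s$ begins with an
\emph{idle} stage. It then has one stage \emph{assigned to} each
triple $(u,v,e)$ with $(u,v) \in E_s$, $u \neq v$, and $e<s$. If stage
$t$ is in block $s$, then $s \leq t+2$.

At the start of a stage $t$ in block $s$, each $w \in 2^s$ has a
condition $(g_{w,t},r_{w,t})$, and the strings $r_{w,t}$ are pairwise
incompatible. For $t=0$ we let $g_{w,0}$ be empty and $r_{w,0}=S(w)$.
At stage $t$ we choose a number $M_t$, and each $w$ \emph{adopts} an
extension of its condition.

Let $(g^n_{w,t},r^n_{w,t})$ be given by the $s$-run from
$(g_{w,t},r_{w,t})$, which we call the run of $w$ at stage $t$. Call
$M$ \emph{large} if $M>M_{t-1}$ (where $M_{-1}=0$) and
\begin{equation}
\label{largeeq}
M \geq b\bigl(\max_w |r_{w,t}|\bigr)
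\quad\text{and}\quad
M \geq \bigl(t+2+\max_w |g_{w,t}|\bigr)^4.
\end{equation}
If stage $t$ is idle, let $M_t$ be the least large number, and let
each $w$ adopt $(g^{M_t}_{w,t},r^{M_t}_{w,t})$.

Suppose stage $t$ is assigned to $(u,v,e)$. For each $M$ let
\[
N(M) = (t+2)\max\{M,|g^M_{u,t}|\}.
\]
Let $M_t$ be the least large $M$ such that the run of $v$ drops no
index in any round $k$ with $M \leq k<N(M)$. It exists because that
run drops only finitely many indices. Let $N_t=N(M_t)$. Now $v$ adopts
$(g^{N_t}_{v,t},r^{N_t}_{v,t})$, and each $w \neq v$ adopts
$(g^{M_t}_{w,t},r^{M_t}_{w,t})$, with one exception. If the run of $v$
does not drop $e$ before round $N_t$, then $u$ adopts
$(g,r^{M_t}_{u,t})$, where $g$ is the extension of $g^{M_t}_{u,t}$ of
length $N_t$ given by
\begin{equation}
\label{codeeq}
g(k) = 1-\Phi_e(g^{N_t}_{v,t},r^{N_t}_{v,t};k)
\quad\text{for } |g^{M_t}_{u,t}| \leq k<N_t.
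\end{equation}
These computations converge by Lemma \ref{runlem}(1).

If $t$ is not the last stage of its block, each $w$ starts stage $t+1$
with the condition $(g,r)$ that it adopted. Otherwise, $w0$ and $w1$
start stage $t+1$ with $(g0,r_0)$ and $(g0,r_1)$, where $r_0$ and
$r_1$ are incompatible extensions of $r$ on $S$. This ends the
construction, which is computable in $Z'$.

For $x \in 2^\omega$, the conditions held by initial segments of $x$
form an increasing sequence. Let $(G_x,R_x)$ be its union, and let
$A_x = Z \oplus G_x \oplus R_x$. Then $R_x$ is a path through $S$. If
$e<s$, then by Lemma \ref{runlem}, $\Phi_e^{A_x}(0)$ converges if and
only if $e$ is not dropped in round $0$ of the run of $x \uhr s$ at
the first stage of block $s$. Hence $A_x' \leT x \oplus Z'$.

The main point of the verification is the following lemma.

\begin{lemma}
\label{keylem}
Let $x \neq y$ and $C \leT A_x$. The following holds for all
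sufficiently large $t$. If stage $t$ is in block $s$ and is not
assigned to a triple of the form $(x \uhr s,y \uhr s,e)$, then $C \uhr
m$ and $R_y \uhr m$ are not correlated for any $m \in [M_t,M_{t+1})$.
\end{lemma}

\begin{proof}
Let $C=\Phi_i^{A_x}$. Let $t$ be a stage as in the statement, late
enough that $s>i$ and $w=x \uhr s$ differs from $y \uhr s$. Fix $m \in
[M_t,M_{t+1})$. If stage $t$ is assigned to a triple $(w,v,e)$, let $z
\in 2^\omega$ extend $v$. Otherwise let $z$ be any real with $z \uhr s
\notin \{w,y \uhr s\}$. In both cases $x$, $y$, and $z$ have distinct
restrictions to $s$, so $R_x$, $R_y$, and $R_z$ have distinct
restrictions to $\max_{u \in 2^s}|r_{u,t}|$. By \eqref{largeeq} and
Lemma \ref{treelem}, it is enough to show that
\begin{equation}
\label{keq}
K^{Z \oplus R_x \oplus R_z}(C \uhr m) \leq \sqrt m.
\end{equation}

Suppose that $(g^m,r^m)$ comes from a run at stage $t$ or $t+1$ and is
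extended by $(G_x,R_x)$. As $\Phi_i^{A_x}$ is total, parts (1) and (2)
of Lemma \ref{runlem} show that $C(k)=\Phi_i(g^m,r^m;k)$ for all
$k<m$. So our oracle computes $C \uhr m$ from $g^m$, $i$, and $m$. We
show how to describe such a $g^m$, using Lemma \ref{runlem}(3)
throughout.

If stage $t$ is assigned to a triple $(u,w,e)$ and $m \leq N_t$, we
use $g^m_{w,t}$. It is computed from $g_{w,t}$, $s$, $m$, and the
record below $m$ of the run of $w$.

In all other situations, we first compute the string $g$ in the
condition $(g,r)$ that $w$ adopts at stage $t$. There are three cases.
\begin{enumerate}
\item[(a)] The stage is idle, or its triple does not involve $w$. Then
$g=g^{M_t}_{w,t}$, which is computed from $g_{w,t}$, $s$, $M_t$, and
the record below $M_t$.

\item[(b)] The stage is assigned to $(u,w,e)$ and $N_t<m$. We do the
same with $N_t$ in place of $M_t$.

\item[(c)] The stage is assigned to $(w,v,e)$. We compute
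$g^{M_t}_{w,t}$ as in (a). From this string, $t$, and $M_t$ we compute
$N_t$, which may be much larger than $m$. By the choice of $M_t$, the
record of the run of $v$ below $N_t$ equals its record below $M_t$.
Since $R_z \succ r^{N_t}_{v,t}$, from this record and $g_{v,t}$ we can
compute $g^{N_t}_{v,t}$. The record also tells us whether $e$ was
dropped. If it was, then $g=g^{M_t}_{w,t}$. If not, we use $R_z$ to
compute the remaining bits of $g$ by \eqref{codeeq}.
\end{enumerate}
Let $w'$ be the initial segment of $x$ that holds a condition at stage
$t+1$. Then $g_{w',t+1}$ is $g$ or $g0$. From it and the record below
$m$ of the run of $w'$ at stage $t+1$, we compute $g^m_{w',t+1}$.
Since $m<M_{t+1}$, the condition $(g^m_{w',t+1},r^m_{w',t+1})$ is
extended by $(G_x,R_x)$, as required.

We now count the data used, recalling \eqref{largeeq}. There are at
most two strings, $g_{w,t}$ and $g_{v,t}$, each of length at most
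$m^{1/4}$. There are boundedly many numbers, each at most $m$: these
are $i$, $e$, $s$, $|w'|$, $t$, $m$, $M_t$, a code for the case, and,
in case (b) only, $N_t$. Finally there are at most three records, each
consisting of at most $s+1 \leq m^{1/4}+1$ pairs of numbers below $m$.
So the left side of \eqref{keq} is $O(m^{1/4}\log m)$, with an
absolute constant. Thus \eqref{keq} holds once $t$ is large enough.
\end{proof}

Let $x \neq y$. Applying the lemma at the idle stages, we see that no
$C \leT A_x$ is equal to $R_y$. So $A_y \nleT A_x$, and by symmetry
$A_x \nleT A_y$. By Theorem \ref{facts}(1), $\Gamma_{A_y}(A_x) \leq
1/2$.

If $(x,y) \notin E$, the lemma applies at all sufficiently late
stages. So $C \sa R_y$ has density $1/2$ for every $C \leT A_x$. Since
$R_y \leT A_y$, it follows that $\Gamma_{A_y}(A_x)=1/2$.

If $(x,y) \in E$, let $D=\Phi_e^{A_y}$ be any $A_y$-computable set.
Infinitely many stages $t$ are assigned to triples $(x \uhr s,y \uhr
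s,e)$. At such a stage, the run of $y \uhr s$ does not drop $e$ before
round $N_t$, by Lemma \ref{runlem}(2). By \eqref{codeeq}, $G_x$ and
$D$ then agree on at most $N_t/(t+2)$ numbers below $N_t$. Thus
$\urho(G_x \sa D)=0$. It follows that $\gamma_{A_y}(G_x)=0$, and so
$\Gamma_{A_y}(A_x)=0$.
\end{proof}

\section{Isometric embeddings into $(\mcD,H)$}
\label{isosec}

We apply Theorem \ref{mainthm} to the $\Pi^0_2$ relation
\[
E^* = \{(X_0 \oplus X_1,\, Y_0 \oplus Y_1) : X_0 \cap Y_1
\text{ is infinite}\}.
\]
Write $\subseteq^*$ for inclusion modulo finite sets. A
\emph{pseudo-intersection} of a family of subsets of a countable set
is an infinite set $P$ such that $P \subseteq^* X$ for all $X$ in the
family. The cardinal $\mathfrak p$ is the least size of a family that
has no pseudo-intersection although all of its finite subfamilies have
infinite intersection. We have $\aleph_1 \leq \mathfrak p \leq
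2^{\aleph_0}$, and Martin's Axiom implies that $\mathfrak
p=2^{\aleph_0}$ (see \cite{Bl}). The next lemma is an instance of
almost disjoint coding \cite{MS}, used much as in Kunen's work on
rectangles \cite{Kth}.

\begin{lemma}
\label{codelem}
Let $\to$ be an irreflexive binary relation on a cardinal $\kappa \leq
\mathfrak p$. There are distinct $x_\alpha \in 2^\omega$ for
$\alpha<\kappa$ such that $(x_\alpha,x_\beta) \in E^*$ if and only if
$\alpha \to \beta$. If $\kappa \leq \omega$, then each $x_\alpha$ can
be taken to be computable.
\end{lemma}

\begin{proof}
It suffices to find distinct sets $C_\beta$ for $\beta<\kappa$, and a
set $D(\alpha,I)$ for each $\alpha<\kappa$ and $I \subseteq \alpha$,
such that for all $\beta<\kappa$,
\begin{equation}
\label{adeq}
D(\alpha,I) \cap C_\beta \text{ is infinite} \iff \beta \in I.
\end{equation}
Indeed, let $D^+_\alpha = D(\alpha,\{\beta<\alpha : \alpha \to
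\beta\})$ and $D^-_\alpha = D(\alpha,\{\beta<\alpha : \beta \to
\alpha\})$, and put
\[
x_\alpha = (D^+_\alpha \oplus C_\alpha) \oplus (C_\alpha \oplus
D^-_\alpha).
\]
Then $(x_\alpha,x_\beta) \in E^*$ if and only if $D^+_\alpha \cap
C_\beta$ or $C_\alpha \cap D^-_\beta$ is infinite, which happens if
and only if $\alpha \to \beta$.

If $\kappa \leq \omega$, let the $C_\beta$ be disjoint infinite
computable sets and let $D(\alpha,I)=\bigcup_{\beta \in I}C_\beta$.
This union is finite, so each $x_\alpha$ is computable.

In general, choose by recursion a $\subseteq^*$-decreasing sequence of
infinite sets $T_\alpha$ for $\alpha<\mathfrak p$, taking
pseudo-intersections at limits, so that each $C_\alpha=T_\alpha
\setminus T_{\alpha+1}$ is infinite. Distinct $C_\alpha$'s have finite
intersection. Given $\alpha$ and $I \subseteq \alpha$, consider the
following collections of nonempty finite sets $F \subset \omega$:
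\begin{gather*}
\{F : F \cap C_\beta \neq \emptyset\} \text{ for } \beta \in I, \qquad
\{F : F \cap C_\beta = \emptyset\} \text{ for } \beta \in \alpha
\setminus I,\\
\{F : \min F>n\} \text{ for } n \in \omega.
\end{gather*}
Any finitely many of them have infinite intersection, since we can
form $F$ from a large element of $C_\alpha$ and a large element of
each relevant $C_\beta$ with $\beta \in I$. There are fewer than
$\mathfrak p$ of them, so they have a pseudo-intersection $P$. For
$\beta<\alpha$, the set $(\bigcup P) \cap C_\beta$ is infinite exactly
when $\beta \in I$. Let $D(\alpha,I)=(\bigcup P) \setminus T_\alpha$.
Then \eqref{adeq} holds, because $C_\beta \cap T_\alpha$ is finite for
$\beta<\alpha$, while $C_\beta \subseteq^* T_\alpha$ for $\beta \geq
\alpha$.
\end{proof}

Combining this lemma with Theorem \ref{mainthm} gives the following.

\begin{corollary}
\label{dircor}
Let $\mathbf z$ be a degree and let $\to$ be an irreflexive relation
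on a set $I$ of size at most $\mathfrak p$. There are pairwise
incomparable degrees $\mathbf a_i \geq \mathbf z$ for $i \in I$ such
that, for $i \neq j$, the value $\Gamma_{\mathbf a_j}(\mathbf a_i)$ is
$0$ if $i \to j$ and is $1/2$ otherwise. If $I$ is countable, we can
also have $\mathbf a_i'=\mathbf z'$ for all $i$.
\end{corollary}

\begin{theorem}
\label{univthm}
Every three-valued metric space of size at most $\mathfrak p$, and in
particular every one of size at most $\aleph_1$, is isometric to an
antichain in $(\mcD,H)$. The antichain can be chosen to consist of
$1$-random degrees. If the space is countable, the antichain can
instead be chosen to consist of low degrees.
\end{theorem}

\begin{proof}
Let $i \to j$ mean that $i$ and $j$ are at distance $1$, and apply
Corollary \ref{dircor}. By Theorem \ref{facts}(2), the map $i \mapsto
\mathbf a_i$ is an isometry. Taking $\mathbf z=\mathbf 0'$ gives
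$1$-random degrees, since by Ku\v{c}era \cite{Ku} each degree above
$\mathbf 0'$ contains a $1$-random set. Taking $\mathbf z=\mathbf 0$
gives the last statement.
\end{proof}

Theorem \ref{mainthm} also shows in ZFC that a three-valued space on
the point set $2^\omega$ embeds in $(\mcD,H)$ whenever its graph is
$G_\delta$. For arbitrary spaces of this size, set theory intervenes.

\begin{theorem}
\label{indthm}
If \textup{ZFC} is consistent, then it neither proves nor refutes that
every three-valued space of size at most $2^{\aleph_0}$ embeds
isometrically in $(\mcD,H)$. The statement follows from Martin's
Axiom, and it fails in a model where $2^{\aleph_0}=\aleph_2$.
\end{theorem}

\begin{proof}
Under Martin's Axiom, Theorem \ref{univthm} applies. For the other
direction we use the symmetry argument of Kunen \cite{Kth}; see
\cite{Kbook} for the background on forcing. Let $\mcM$ have distinct
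points $a_\alpha$ and $b_\alpha$ for $\alpha<\omega_2$. Put $a_\alpha$
and $b_\beta$ at distance $1$ if $\alpha<\beta$, and let all other
nonzero distances be $1/2$. Force over a model of CH with the finite
partial functions from $\omega_2$ to $2$. Cardinals are preserved, and
$2^{\aleph_0}=\aleph_2$ in the extension.

Suppose that a condition $p$ forces that $\mcM$ embeds. Choose nice
names $\dot A_\alpha$ and $\dot B_\alpha$ for sets such that $p$
forces $H(\dot A_\alpha,\dot B_\beta)=1$ if $\alpha<\beta$, and forces
$H(\dot A_\alpha,\dot B_\beta)=1/2$ otherwise. Let $J_\alpha \subset
\omega_2$ be a countable set containing the domain of $p$ and all
coordinates occurring in $\dot A_\alpha$ and $\dot B_\alpha$. By CH
and the $\Delta$-system lemma, $\aleph_2$ many of the $J_\alpha$ form
a $\Delta$-system with some root $J$, with the sets $J_\alpha
\setminus J$ all of the same size. Over a countable set of coordinates
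there are only $\aleph_1$ many pairs of nice names. So among these
indices there are $\alpha<\beta$ and a bijection $J_\alpha \to
J_\beta$ that fixes $J$ pointwise and carries $(\dot A_\alpha,\dot
B_\alpha)$ to $(\dot A_\beta,\dot B_\beta)$. This bijection extends to
an involution of $\omega_2$. The induced automorphism fixes $p$ and
exchanges the two pairs of names. Hence $p$ forces $H(\dot
A_\beta,\dot B_\alpha)=1$, a contradiction.
\end{proof}

\section{The diameter of $\Gc$}
\label{diamsec}

The path of length $4$ between two degrees in \cite[Theorem 6.6]{HJS}
is obtained by moving from each of them to a $1$-random degree, as in
Theorem \ref{facts}(4), and then connecting these two through a third
random degree. We save a step by making the first two random degrees
mutually random. To do so we run two copies of the proof of the
hyperimmune-free basis theorem \cite{JS} at once. Neither copy may use
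the other's oracle, and the Lebesgue Density Theorem lets us keep them
apart.

\begin{theorem}
\label{pairthm}
For all sets $A$ and $B$ there are sets $X$ and $Y$ such that
\begin{enumerate}
\item $X \oplus Y$ is $1$-random,
\item $X$ is $1$-random relative to $A$, and each $(A \oplus
X)$-computable function is dominated by an $A$-computable one, and
\item $Y$ is $1$-random relative to $B$, and each $(B \oplus
Y)$-computable function is dominated by a $B$-computable one.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a $\Pi^0_1$ class $\mcR \subseteq 2^\omega \times 2^\omega$ of
measure greater than $2/3$ consisting of pairs whose join is
$1$-random. Let $\mcR_X=\{Y : (X,Y) \in \mcR\}$. In this proof a
\emph{condition} is a pair $(\mcP,\mcQ)$, where $\mcP$ is a
$\Pi^{0,A}_1$ class of sets that are $1$-random relative to $A$,
$\mcQ$ is a $\Pi^{0,B}_1$ class of sets that are $1$-random relative
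to $B$, and
\[
\mu((\mcP \times \mcQ) \cap \mcR)>0.
\]
Conditions exist, since we can take $\mcP$ and $\mcQ$ of measure
greater than $2/3$.

Let $(\mcP,\mcQ)$ be a condition. We claim that $\mcP$ has a nonempty
$\Pi^{0,A}_1$ subclass $\mcP_1$ such that $(\mcP_2,\mcQ)$ is a
condition for \emph{every} nonempty $\Pi^{0,A}_1$ class $\mcP_2
\subseteq \mcP_1$. By the Lebesgue Density Theorem, there are $\sigma$
and $\tau$ such that $(\mcP \times \mcQ) \cap \mcR$ fills more than
half of $[\sigma] \times [\tau]$. In particular $\mcQ$ fills more than
half of $[\tau]$. Let
\[
\mcP_1 = \{X \in \mcP \cap [\sigma] : \mu(\mcR_X \cap [\tau]) \geq
2^{-|\tau|-1}\}.
\]
This class is nonempty by Fubini's Theorem. It is $\Pi^{0,A}_1$
because $\mu(\mcR_X \cap [\tau])$ can be approximated from above,
uniformly in $X$. For each $X \in \mcP_1$ we have $\mu(\mcR_X \cap
\mcQ)>0$. A nonempty $\Pi^{0,A}_1$ class $\mcP_2 \subseteq \mcP_1$ has
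positive measure, since it contains a set that is $1$-random relative
to $A$. Integrating over $\mcP_2$ proves the claim.

Now let $\Psi$ be a Turing functional. If for some $n$ the class of
all $X \in \mcP_1$ such that $\Psi^{A \oplus X}(n)$ diverges is
nonempty, let $\mcP_2$ be this class. Otherwise let $\mcP_2=\mcP_1$.
In the latter case, by compactness, a single $A$-computable function
bounds $\Psi^{A \oplus X}$ for all $X \in \mcP_2$. In both cases
$(\mcP_2,\mcQ)$ is a condition. Symmetrically, we can shrink $\mcQ$ to
deal with $\Psi^{B \oplus Y}$.

Treating all functionals on both sides, we obtain a decreasing
sequence of conditions. The corresponding classes $(\mcP \times \mcQ)
\cap \mcR$ are compact and nonempty, and any pair $(X,Y)$ in their
intersection is as required.
\end{proof}

\begin{corollary}
The graph $\Gc$ has diameter $3$.
\end{corollary}

\begin{proof}
Given $A$ and $B$, take $X$ and $Y$ as in the theorem. By parts (3)
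and (4) of Theorem \ref{facts}, $H(A,X)=H(X,Y)=H(Y,B)=1/2$. The
matching lower bound is \cite[Corollary 6.10]{HJS}.
\end{proof}

\section{Mycielski's Theorem and Weak K\"onig's Lemma}
\label{rmsec}

As in \cite{HJS}, let MYC-M be the statement of second-order
arithmetic that for every $Z$ there is a Mycielski tree relative to
$Z$. It is shown in \cite[Section 7.2]{HJS} that MYC-M is provable in
ACA$_0$ and is strictly stronger than WWKL over RCA$_0$.

\begin{theorem}
\label{wklthm}
$\textup{WKL}_0$ proves \textup{MYC-M}.
\end{theorem}

\begin{proof}
We formalize the proofs of Theorem \ref{pathm} and Corollary
\ref{pacor}. The usual construction of a universal Martin-L\"of test
relative to $Z$ works in RCA$_0$. The sequences $l_n$, $d_n$, and
$p_n$ are primitive recursive. For fixed $h$, Lemma \ref{boxlem} and
the claim about good $n$-arrays are inequalities between sizes of
explicitly given finite sets, and the inductions proving them are on
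$\Delta^0_1$ formulas. So RCA$_0$ proves that there are good trees of
all heights. K\"onig's Lemma for bounded trees, which holds in WKL$_0$
by \cite[Lemma IV.1.4]{Sim}, gives $S$. Given a finite sequence of
distinct paths through $S$, by $\Sigma^0_1$ bounding there is an $n$
such that their restrictions to $n$ are distinct. Their join then
avoids level $d_n$ of the universal test.
\end{proof}

To show that this implication does not reverse, we build a Mycielski
tree by forcing. It is now convenient to view a perfect tree as a set
of strings, closed under initial segments, in which every string has
incompatible extensions. Our conditions use a version of the Tur\'an
density of a family of hypergraphs, and Lemma \ref{extlem} below is an
adaptation of the supersaturation argument of Erd\H{o}s and Simonovits
\cite{ES}.

A \emph{level} is a nonempty set $F$ of strings of a common length
$\ell(F)$. A level $F'$ \emph{extends} $F$ if $\ell(F') \geq \ell(F)$
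and $\{\tau \uhr \ell(F) : \tau \in F'\}=F$. A set of levels is
\emph{open} if it is closed under extension. For $L \geq \ell(F)$, let
$\Omega_L(F)$ be the set of levels of length $L$ that extend $F$ and
have exactly one string above each member of $F$. We identify
$\Omega_L(F)$ with $\prod_{\sigma \in F}\{\tau \in 2^L : \tau
\succcurlyeq \sigma\}$. The \emph{density} of $D \subseteq
\Omega_L(F)$ is $|D|/|\Omega_L(F)|$.

\begin{definition}
A set $D \subseteq \Omega_L(F)$ \emph{supports} $F'$ if $F'$ is an
extension of $F$ of length $L$, and every subset of $F'$ that is in
$\Omega_L(F)$ is in $D$. For an open set $\mcB$, we say that $D$ is
\emph{$\mcB$-free} if it supports no member of $\mcB$. Let
$\pi_L(F,\mcB)$ be the greatest density of a $\mcB$-free subset of
$\Omega_L(F)$, and let $\pi(F,\mcB)=\inf_L \pi_L(F,\mcB)$.
\end{definition}

We compare different lengths by sampling. Let $\ell(F) \leq L \leq
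L'$. For each $\tau \in 2^L$ choose an extension $f(\tau) \in 2^{L'}$,
uniformly and independently. For $D \subseteq \Omega_{L'}(F)$, let
\[
D^f=\{J \in \Omega_L(F) : f(J) \in D\}.
\]
The expected density of $D^f$ is the density of $D$. Also, $D^f$
supports $F'$ if and only if $D$ supports $f(F')$. Since $f(F')$
extends $F'$, if $D$ is $\mcB$-free then so is $D^f$. In particular,
$\pi_L(F,\mcB)$ is nonincreasing in $L$.

\begin{lemma}
\label{extlem}
Let $\mcB$ and $\mcC$ be open, with $\pi(F,\mcB \cup
\mcC)<\pi(F,\mcB)$. Then $F$ has an extension $F' \in \mcC$ with
$\pi(F',\mcB)>0$.
\end{lemma}

\begin{proof}
Fix $L$ and $\epsilon>0$ with $\pi_L(F,\mcB \cup \mcC)+\epsilon \leq
\pi(F,\mcB)$. Let $L' \geq L$, and let $D \subseteq \Omega_{L'}(F)$ be
$\mcB$-free with density at least $\pi(F,\mcB)$. With probability at
least $\epsilon$, the density of $D^f$ exceeds $\pi_L(F,\mcB \cup
\mcC)$. When it does, $D^f$ supports a member of $\mcC$, as it is
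$\mcB$-free. There are at most $2^{2^L}$ levels of length $L$. So
there is an extension $F' \in \mcC$ of $F$ of length $L$ for which
\[
D'=\{J \in \Omega_{L'}(F') : D \text{ supports } J\}
\]
has density at least $\epsilon 2^{-2^L}$.

Suppose that $D'$ supports $F''$. Each subset of $F''$ in
$\Omega_{L'}(F)$ is contained in a subset of $F''$ in
$\Omega_{L'}(F')$, which $D$ supports. Hence $D$ supports $F''$, and
so $F'' \notin \mcB$. Thus $D'$ is $\mcB$-free. Some single $F'$
occurs for infinitely many $L'$, and for it we have $\pi(F',\mcB) \geq
\epsilon 2^{-2^L}$.
\end{proof}

\begin{lemma}
\label{intlem}
Let $\mcB$, $\mcC_0$, and $\mcC_1$ be open. Suppose that $\pi(J,\mcB)
\leq p$ for all $J \in \bigcup_L \Omega_L(F)$, and that $\pi(F,\mcB
\cup \mcC_i) \geq q$ for $i=0,1$. Then
\[
\pi(F,\mcB \cup \mcC_0 \cup \mcC_1) \geq q-p(1-q).
\]
\end{lemma}

\begin{proof}
Fix $L \geq \ell(F)$ and $\epsilon>0$. Choose $L' \geq L$ such that
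$\pi_{L'}(J,\mcB) \leq p+\epsilon$ for all $J \in \Omega_L(F)$. Take
$D_0 \subseteq \Omega_L(F)$ and $D_1 \subseteq \Omega_{L'}(F)$ of
density at least $q$ such that $D_i$ is $(\mcB \cup \mcC_i)$-free. The
sets $\Omega_{L'}(J)$ for $J \in \Omega_L(F)$ partition
$\Omega_{L'}(F)$ into pieces of equal size. The part of $D_1$ in each
piece is $\mcB$-free, and so has density at most $p+\epsilon$ there.
Therefore
\[
D = D_1 \cap \bigcup_{J \in D_0}\Omega_{L'}(J)
\]
has density at least $q-(p+\epsilon)(1-q)$. For some $f$, so does
$D^f$. Since $D^f \subseteq D_0 \cap D_1^f$, this set is $(\mcB \cup
\mcC_0 \cup \mcC_1)$-free. As $L$ and $\epsilon$ were arbitrary, the
lemma follows.
\end{proof}

The case division in the third step of the next proof follows the
usual pattern for avoiding PA degrees; compare the results for single
paths in \cite{BW,GMN}.

\begin{theorem}
\label{nonpathm}
If $Z$ does not have PA degree, then there is a Mycielski tree $T$
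relative to $Z$ such that $Z \oplus T$ does not have PA degree.
\end{theorem}

\begin{proof}
A \emph{condition} is now a pair $(F,\mcB)$, where $\mcB$ is a
$Z$-c.e.\ open set and $\pi(F,\mcB)>0$. Taking $L=\ell(F)$ shows that
then $F \notin \mcB$. We extend a condition by extending $F$ and
enlarging $\mcB$. Starting with the level consisting of the empty
string and with $\mcB=\emptyset$, we build a sequence of conditions
$(F_n,\mcB_n)$, each extending the previous one. Let $T$ be the set of
initial segments of members of the $F_n$. Since the $\mcB_n$ are open,
no level $T \cap 2^L$ belongs to any of them. There are three kinds of
steps, each starting from a condition $(F,\mcB)$. Let $N=|F|$.

\emph{Splitting.} Let $\mcC$ be the set of extensions of $F$ with at
least two strings above each member of $F$. Let $D \subseteq
\Omega_L(F)$ be $\mcC$-free, of density $a$. Choose two independent
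strings of length $L$ above each member of $F$. By Lemma \ref{boxlem},
$D$ supports the resulting level with probability at least $a^{2^N}$.
This can happen only if two of the chosen strings coincide, so
$a^{2^N} \leq N2^{\ell(F)-L}$. Hence $\pi(F,\mcB \cup \mcC)=0$. By
Lemma \ref{extlem} we can pass to a condition $(F',\mcB)$ with $F' \in
\mcC$.

\emph{Randomness.} Let the $\mcU^k_j$ be as in the proof of Corollary
\ref{pacor}. Choose $j$ so that $\eta=(N+1)^N 2^{N\ell(F)-j}$ is less
than $\pi(F,\mcB)$. Let $\mcC$ be the set of extensions of $F$ that
contain, for some $k \geq 1$, strings $\tau_0,\ldots,\tau_{k-1}$ above
distinct members of $F$ with $\prod_{i<k}[\tau_i] \subseteq \mcU^k_j$.
This set is open and $Z$-c.e. For each $L$, the set $\mcC \cap
\Omega_L(F)$ has density at most $\eta$, and removing it from a
$\mcB$-free set leaves a $(\mcB \cup \mcC)$-free set. So we can pass
to the condition $(F,\mcB \cup \mcC)$. This ensures that any join of
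paths through $T$ extending distinct members of $F$ is $1$-random
relative to $Z$.

\emph{Avoiding PA degrees.} Let $\Phi$ be a $\{0,1\}$-valued
functional. We ensure that $\Phi^{Z \oplus T}$ is not a total
diagonally noncomputable function. Let $\mcC_{e,i}$ be the open set of
levels $F'$ that determine enough of the tree to give $\Phi^{Z \oplus
T}(e)=i$, by a computation that asks only about strings of length at
most $\ell(F')$. These sets are uniformly $Z$-c.e. Let
\[
p=\sup\Bigl\{\pi(J,\mcB) : J \in \bigcup_L \Omega_L(F)\Bigr\}>0,
\]
and fix a rational $q$ with $p/(1+p)<q<p$. Replacing $F$ by a suitable
$J$, we can assume that $\pi(F,\mcB)>q$. It remains true that
$\pi(J,\mcB) \leq p$ for all $J \in \bigcup_L \Omega_L(F)$.

Suppose there is an $e$ such that $\pi(F,\mcB \cup \mcC_{e,i}) \geq q$
for both $i$. Since $q-p(1-q)>0$, Lemma \ref{intlem} shows that
$(F,\mcB \cup \mcC_{e,0} \cup \mcC_{e,1})$ is a condition. Passing to
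it ensures that $\Phi^{Z \oplus T}(e)$ diverges.

Otherwise, for each $e$ there is an $i$ with $\pi(F,\mcB \cup
\mcC_{e,i})<q$. This inequality is $\Sigma^{0,Z}_1$, as it says that
for some $L$, every subset of $\Omega_L(F)$ of density at least $q$
supports a member of $\mcB \cup \mcC_{e,i}$. So there is a
$Z$-computable $h : \omega \to \{0,1\}$ that selects such an $i$ for
each $e$. As $Z$ does not have PA degree, there is an $e$ such that
$\varphi_e(e)$ converges and equals $h(e)$. By Lemma \ref{extlem} we
can pass to a condition $(F',\mcB)$ with $F' \in \mcC_{e,h(e)}$. This
ensures that $\Phi^{Z \oplus T}(e)=\varphi_e(e)$.

We take the three kinds of steps in rotation, treating every $\Phi$.
The splitting steps make $T$ perfect. Any finitely many distinct paths
through $T$ extend distinct members of $F_n$ for all large $n$, so the
randomness steps make $T$ a Mycielski tree relative to $Z$. Finally,
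$Z \oplus T$ computes no $\{0,1\}$-valued diagonally noncomputable
function, and so does not have PA degree.
\end{proof}

\begin{corollary}
There is an $\omega$-model of $\textup{RCA}_0+\textup{MYC-M}$ in which
\textup{WKL} fails. Hence $\textup{RCA}_0+\textup{MYC-M}$ lies
strictly between $\textup{WWKL}_0$ and $\textup{WKL}_0$.
\end{corollary}

\begin{proof}
Let $Z_0=\emptyset$ and $Z_{n+1}=Z_n \oplus T_n$, where $T_n$ is
obtained by applying Theorem \ref{nonpathm} to $Z_n$. The Turing ideal
generated by the $Z_n$ satisfies MYC-M and contains no set of PA
degree. The second statement follows by Theorem \ref{wklthm} and the
result of \cite{HJS} quoted before it.
\end{proof}

\section{Open Questions}

Our embeddings can be placed in the low degrees or above $\mathbf 0'$,
but the construction does not obviously adapt to other classes of
degrees.

\begin{question}
Which finite three-valued spaces embed isometrically in the c.e.\
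degrees? In the hyperimmune-free degrees? In the $2$-random degrees?
\end{question}

The counterexample in Theorem \ref{indthm} is built from a
well-ordering, which leaves room for a definable result beyond
$G_\delta$ graphs.

\begin{question}
Does ZFC prove that every three-valued space on $2^\omega$ whose graph
is Borel embeds isometrically in $(\mcD,H)$?
\end{question}

Finally, MYC-M implies the principle PSUB, that every tree of positive
measure has a perfect subtree (see \cite{HJS}), and both principles
are now known to lie strictly between WWKL and WKL.

\begin{question}
Does PSUB imply MYC-M over RCA$_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDJL} U. Andrews, M. Cai, D. Diamondstone, C. Jockusch, and
S. Lempp, Asymptotic density, computable traceability, and
$1$-randomness, Fund. Math. 234 (2016), 41--53.

\bibitem{BW} G. Barmpalias and W. Wang, Pathwise-randomness and models
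of second-order arithmetic, Inform. and Comput. 299 (2024), 105181.

\bibitem{BZ} G. Barmpalias and X. Zhang, Growth and irreducibility in
path-incompressible trees, Inform. and Comput. 297 (2024), 105136.

\bibitem{Bl} A. Blass, Combinatorial cardinal characteristics of the
continuum, in Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{CLWY} C. T. Chong, W. Li, W. Wang, and Y. Yang, On the
computability of perfect subsets of sets with positive measure, Proc.
Amer. Math. Soc. 147 (2019), 4021--4028.

\bibitem{DH} R. G. Downey and D. R. Hirschfeldt, Algorithmic
Randomness and Complexity, Springer, 2010.

\bibitem{E} P. Erd\H{o}s, On extremal problems of graphs and
generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Supersaturated graphs and
hypergraphs, Combinatorica 3 (1983), 181--192.

\bibitem{GMN} N. Greenberg, J. S. Miller, and A. Nies, Highness
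properties close to PA completeness, Israel J. Math. 244 (2021),
419--465.

\bibitem{HJS} D. R. Hirschfeldt, C. G. Jockusch, Jr., and P. E.
Schupp, Coarse computability, the density metric, Hausdorff distances
between Turing degrees, perfect trees, and reverse mathematics, J.
Math. Log. 24 (2024). Numbering refers to arXiv:2106.13118.

\bibitem{HR} D. R. Hirschfeldt and T. Royer, Diagonal noncomputability
and distances between degrees, to appear.

\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, $\Pi^0_1$ classes
and degrees of theories, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{Ku} A. Ku\v{c}era, Measure, $\Pi^0_1$-classes and complete
extensions of PA, in Recursion Theory Week, Lecture Notes in Math.
1141, Springer, 1985, 245--259.

\bibitem{Kth} K. Kunen, Inaccessibility Properties of Cardinals, Ph.D.
thesis, Stanford University, 1968.

\bibitem{Kbook} K. Kunen, Set Theory: An Introduction to Independence
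Proofs, North-Holland, 1980.

\bibitem{MS} D. A. Martin and R. M. Solovay, Internal Cohen
extensions, Ann. Math. Logic 2 (1970), 143--178.

\bibitem{M} B. Monin, An answer to the Gamma question, in Proceedings
of LICS 2018, ACM, 730--738.

\bibitem{My} J. Mycielski, Algebraic independence and measure, Fund.
Math. 61 (1967), 165--169.

\bibitem{R} T. Royer, Kolmogorov complexity of attractive degrees,
arXiv:2505.02726.

\bibitem{Sim} S. G. Simpson, Subsystems of Second Order Arithmetic,
second edition, Cambridge University Press, 2009.

\bibitem{W} W. Wang, Jumps and iterated jumps of perfect subtrees of
positive trees, arXiv:2610.25769.

\bibitem{Z} X. Zhao, Almost-everywhere computation of weak generics
relative to r.e.\ sets, arXiv:2609.17994.

\end{thebibliography}

\end{document}
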